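# A short proof that the 2-abelian complexities of the Thue–Morse and period-doubling words are 2-regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parreau, Rigo, Rowland and Vandomme proved that sequences satisfying a certain reflection recurrence are 2-regular. They deduced that the 2-abelian complexities of the Thue–Morse and period-doubling words, and the abelian complexities of their 2-block codings, are 2-regular. We give short proofs of all these statements. The four complexities are expressed through the same two integer intervals, whose endpoints satisfy a one-line recurrence. The reflection theorem, which is no longer needed for this purpose, gets a separate proof. We then extend the result to the $\ell$-abelian complexity of both words for every $\ell$.

## 1. Introduction

The Thue–Morse word $\mathbf t=t_0t_1\cdots$ is the fixed point starting with $0$ of $\sigma:0\mapsto01,\ 1\mapsto10$. The period-doubling word $\mathbf p=p_0p_1\cdots$ is the fixed point of $0\mapsto01,\ 1\mapsto00$.

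Let $|u|_v$ be the number of occurrences of $v$ in $u$. Two words $u,u'$ are *$\ell$-abelian equivalent* if $|u|_v=|u'|_v$ whenever $1\le|v|\le\ell$. Let $\mathcal P^{(\ell)}_{\mathbf w}(n)$ be the number of classes among the length-$n$ factors of $\mathbf w$. The *2-block coding* of $\mathbf w$ is the word $\mathbf w^{[2]}=(w_0w_1)(w_1w_2)\cdots$.

An integer sequence $f$ is *2-regular* if the sequences $f(2^qn+r)$, with $q\ge0$ and $0\le r<2^q$, generate a finitely generated $\mathbb Z$-module.

The main results of Parreau, Rigo, Rowland and Vandomme [7] are the following.

**Theorem A.** *The sequences $\mathcal P^{(2)}_{\mathbf t}$, $\mathcal P^{(2)}_{\mathbf p}$, $\mathcal P^{(1)}_{\mathbf t^{[2]}}$ and $\mathcal P^{(1)}_{\mathbf p^{[2]}}$ are 2-regular.*

**Theorem B.** *Let $\ell_0\ge0$ and $c\in\mathbb Z$. Suppose that an integer sequence $s$ satisfies, for all $\ell\ge\ell_0$ and $0\le r<2^\ell$,*

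$$s(2^\ell+r)=\begin{cases}s(r)+c&\text{if }r\le2^{\ell-1},\\ s(2^{\ell+1}-r)&\text{if }r>2^{\ell-1}.\end{cases}$$

*Then $s$ is 2-regular.*

### Previous work

In [7], Theorem B is proved by induction on an eight-case identity. Theorem A is then proved separately for each word, using reversal symmetries, reflection identities for extremal letter counts, parity relations indexed by residues modulo 16 or 32, and an analysis of which classes split.

Greinecker [5] independently proved the case of $\mathcal P^{(2)}_{\mathbf t}$ by verifying thirteen linear relations, each in three cases. These are the only proofs I know.

The general methods of Shallit [8] and Couvreur et al. [4] concern bounded complexities, whereas the ones here are unbounded [6]. It was conjectured in [7] that every automatic sequence has regular $\ell$-abelian complexity. Allouche et al. [1] recently disproved this.

### What is new

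Let $a(n)$ and $b(n)$ be the least and greatest numbers of zeros in a length-$n$ factor of $\mathbf p$. Define the integer intervals

$$I(n)=\big[a(\lfloor n/2\rfloor),\ b(\lceil n/2\rceil)\big],\qquad J(n)=\big[a(\lceil n/2\rceil),\ b(\lfloor n/2\rfloor)\big].$$

Write $\operatorname{odd}S$ for the number of odd elements of $S$. We prove that, for all $n\ge0$,

$$\mathcal P^{(2)}_{\mathbf t}(n+1)=2|I(n)|+2\operatorname{odd}J(n),\tag{1}$$

$$\mathcal P^{(1)}_{\mathbf t^{[2]}}(n)=\begin{cases}2|I(n)|&n\text{ odd},\\ |I(n)|+3\operatorname{odd}I(n)&n\text{ even},\end{cases}\tag{2}$$

$$\mathcal P^{(1)}_{\mathbf p^{[2]}}(n)=2|I(n)|-2+|J(n)|,\tag{3}$$

$$\mathcal P^{(2)}_{\mathbf p}(n+1)=2|I(n)|-2+|J(n)|+\begin{cases}0&n\text{ odd},\\ |J(n/2)|&n\text{ even}.\end{cases}\tag{4}$$

The right-hand sides are 2-regular because $a$ and $b$ are, so no relations for the complexities need to be found or checked. Sections 2–4 contain the whole proof of Theorem A.

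Section 5 proves Theorem B by rewriting the recurrence so that it is invariant under $n\mapsto2n$ and $n\mapsto2n+1$.

Section 6, which is not needed for Theorems A and B, proves an extension that I have not found in the literature.

**Theorem C.** *Let $\mathbf w$ be a word such that $w_j$ is a fixed function of $t_j\cdots t_{j+d}$ for some $d\ge0$. Then $\mathcal P^{(\ell)}_{\mathbf w}$ is 2-regular for every $\ell\ge1$. In particular, this holds for $\mathbf t$, $\mathbf p$ and all their block codings.*

Some ingredients are known. Karhumäki, Saarela and Zamboni [6] compared $\mathbf t$ with $\mathbf p$, studied extremal letter counts in $\mathbf p$ by recurrences, and reduced growth estimates for general $\ell$ to $\ell=2$. Greinecker [5] described the classes of $\mathbf t$ by first letter, number of equal adjacent letters and parity of position, and he has a set recursion close to (6) below. We reprove everything we use from these papers.

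### Standard facts

From now on, "regular" and "automatic" refer to base 2. The only outside results used for Theorem A are these basic facts of Allouche and Shallit [2, §2]:

* Regular sequences form a ring under termwise operations.
* $f(n)$ is regular if and only if $f(n+1)$ is.
* The regular sequences with finitely many values are exactly the automatic ones. If $f$ is regular, then $f\bmod2$ is automatic.

Directly from the definition, $f$ is regular if $2f$ is, or if both $f(2n)$ and $f(2n+1)$ are. Hence if $f$ is regular, so are $\lfloor f(n)/2\rfloor$, $f(\lfloor n/2\rfloor)$ and $f(\lceil n/2\rceil)$. Also, if a finitely generated module of sequences is stable under $f(n)\mapsto f(2n)$ and $f(n)\mapsto f(2n+1)$, then all its members are regular.

## 2. The two intervals

The morphisms give

$$p_{2j}=0,\qquad p_{2j+1}=1-p_j,\qquad t_{2j}=t_j,\qquad t_{2j+1}=1-t_j.$$

It follows that $p_j=1$ exactly when $t_j=t_{j+1}$, since the indicator of this event obeys the recurrence defining $\mathbf p$. Moreover, $t_{2^q+j}=1-t_j$ for $j<2^q$, which gives the following property.

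> **(∗)** For all large $q$, moving a given finite window $2^q$ places to the right complements its content in $\mathbf t$. It preserves its content in $\mathbf p$ and the parity of its position.

Put $h_n(i)=p_i+\dots+p_{i+n-1}$. Only odd positions contribute to this sum, so

$$h_n(2j)=\lfloor n/2\rfloor-h_{\lfloor n/2\rfloor}(j),\qquad h_n(2j+1)=\lceil n/2\rceil-h_{\lceil n/2\rceil}(j).\tag{5}$$

The right-hand sides count zeros in a sliding window. They change by at most 1 when $j$ increases by 1, so they take every value between their extremes. The sets of values of $h_n$ at even and at odd positions are therefore

$$E(n)=\big[a(\lfloor n/2\rfloor),b(\lfloor n/2\rfloor)\big],\qquad O(n)=\big[a(\lceil n/2\rceil),b(\lceil n/2\rceil)\big].\tag{6}$$

Both $a$ and $b$ increase by 0 or 1 at each step. Hence

$$E(n)\cup O(n)=I(n),\qquad E(n)\cap O(n)=J(n).$$

Thus **$I(n)$ is the set of values of $h_n$, and $J(n)$ is the set of values taken at positions of both parities.** For even $n$ the two sets coincide.

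**Lemma 1.** *The sequences $a$, $b$, $|I|$, $|J|$, $\operatorname{odd}I$ and $\operatorname{odd}J$ are regular.*

*Proof.* By definition of $a$ and $b$, the extreme values of $h_n$ are $n-b(n)$ and $n-a(n)$. Comparing these with the endpoints of $I(n)$ gives

$$a(n)=n-b(\lceil n/2\rceil),\qquad b(n)=n-a(\lfloor n/2\rfloor).\tag{7}$$

So the module generated by $1,\ n,\ a(n),\ a(n+1),\ b(n),\ b(n+1)$ is stable under $n\mapsto2n$ and $n\mapsto2n+1$. Hence $a$ and $b$ are regular, and so are the endpoints of $I$ and $J$.

Both intervals have the form $[x,y]$ with $x\le y+1$. Such an interval has $y-x+1$ elements, of which $\lfloor(y+1)/2\rfloor-\lfloor x/2\rfloor$ are odd. ∎

To prove Theorem A, it remains to prove (1)–(4). We use one elementary observation: the 2-abelian class of a nonempty binary word $u$ carries the same information as its first letter together with its *pair vector*

$$(|u|_{00},|u|_{01},|u|_{10},|u|_{11}).$$

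Indeed, each letter after the first ends exactly one pair. Also, $\mathcal P^{(1)}_{\mathbf w^{[2]}}(n)$ is the number of pair vectors of length-$(n+1)$ factors of $\mathbf w$.

## 3. The Thue–Morse word

Let $u=t_i\cdots t_{i+n}$ and $k=h_n(i)$. Then

$$|u|_{00}+|u|_{11}=k,\qquad |u|_{01}+|u|_{10}=n-k.$$

Put $\varepsilon_j=(-1)^{t_j}$ and $\delta_j=(-1)^j\varepsilon_j$. Since $\varepsilon_j+\varepsilon_{j+1}=0$ for even $j$, we have

$$\delta_j-\delta_{j+1}=-(\varepsilon_j+\varepsilon_{j+1})\quad\text{for all }j.\tag{8}$$

The letter changes $n-k$ times along $u$, so $\varepsilon_{i+n}=(-1)^{n-k}\varepsilon_i$ and $\delta_{i+n}=(-1)^k\delta_i$. Telescoping now gives

$$|u|_{01}-|u|_{10}=\frac{\varepsilon_i-\varepsilon_{i+n}}2=\varepsilon_i\,\mathbf 1_{n-k\text{ odd}},\qquad |u|_{11}-|u|_{00}=\frac{\delta_i-\delta_{i+n}}2=\delta_i\,\mathbf 1_{k\text{ odd}}.$$

So the pair vector records exactly the number $k$, the sign $\varepsilon_i$ if $n-k$ is odd, and the sign $\delta_i$ if $k$ is odd. By (∗), we can reverse both signs while keeping $k$ and the parity of $i$.

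*Proof of (1).* The 2-abelian class records exactly $t_i$, $k$ and, if $k$ is odd, the parity of $i$. Each $k\in I(n)$ therefore gives two classes, except that each odd $k\in J(n)$ gives four. ∎

*Proof of (2).* For odd $n$, exactly one sign is recorded, so each $k\in I(n)$ gives two pair vectors. For even $n$, an even $k$ gives one pair vector. An odd $k$ gives four, because $I(n)=J(n)$. ∎

## 4. The period-doubling word

Fix $n$, write $h=h_n$, and let $u=p_i\cdots p_{i+n}$. Since $11$ does not occur in $\mathbf p$,

$$|u|_{10}=h(i),\qquad |u|_{01}=h(i+1)=h(i)+p_{i+n}-p_i.$$

View $h(0),h(1),\dots$ as a walk on $I(n)$. The pair vector of $u$ records exactly the step $(h(i),h(i+1))$. The 2-abelian class records exactly $(p_i,p_{i+n},h(i))$. Put

$$W_{\alpha\beta}(n)=\{h_n(i):p_i=\alpha,\ p_{i+n}=\beta\}.$$

Steps of type $01$ go up by one, steps of type $10$ go down by one, and the others are level. Therefore

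$$\mathcal P^{(1)}_{\mathbf p^{[2]}}(n)=|W_{01}|+|W_{10}|+|W_{00}\cup W_{11}|,\qquad \mathcal P^{(2)}_{\mathbf p}(n+1)=\sum_{\alpha,\beta}|W_{\alpha\beta}|.$$

Formulas (3) and (4) follow at once from the next lemma.

**Lemma 2.** *For all $n\ge0$:*

1. *$W_{01}(n)$ is $I(n)$ without its maximum, and $W_{10}(n)$ is $I(n)$ without its minimum.*
2. *$W_{11}(n)\subseteq W_{00}(n)=J(n)$.*
3. *$W_{11}(n)$ is empty for odd $n$, and equals $n/2-J(n/2)$ for even $n$.*

*Proof.* 1. By (∗), the walk visits both ends of $I(n)$ infinitely often. So it crosses every edge of $I(n)$ in both directions.

2. A level step takes the same value at two consecutive positions, so $W_{00}\cup W_{11}\subseteq J$. Conversely, let $k\in J(n)$. If $n$ is even, every step from an even position has type $00$, so $k\in W_{00}$.

If $n$ is odd, steps from even positions have type $00$ or $01$, and steps from odd positions have type $00$ or $10$. Thus

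$$g(i)=2h(i)-(i\bmod2)$$

changes by exactly $\pm1$ at each step. Since $k\in J(n)$, property (∗) shows that $g$ takes each of the values $2k-1$ and $2k$ infinitely often. So it crosses the edge between them in both directions. These crossings are steps of $h$ of type $00$ at height $k$, and they start at positions of both parities.

3. Type $11$ requires $i$ and $i+n$ to be odd, say $i=2j+1$ and $n=2m$. It then means that $p_j=p_{j+m}=0$. By (5) and part 2, $W_{11}(2m)=m-W_{00}(m)=m-J(m)$. ∎

**This completes the proof of Theorem A.**

For illustration, the first values are as follows.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $I(n)$ | [0,0] | [0,1] | [0,1] | [0,2] | [1,2] | [1,3] | [1,3] | [1,3] |
| $J(n)$ | [0,0] | [0,0] | [0,1] | [1,1] | [1,2] | [1,2] | [1,3] | [2,3] |
| $\mathcal P^{(2)}_{\mathbf t}(n+1)$ | 2 | 4 | 6 | 8 | 6 | 8 | 10 | 8 |
| $\mathcal P^{(2)}_{\mathbf p}(n+1)$ | 2 | 3 | 5 | 5 | 6 | 6 | 8 | 6 |

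## 5. Proof of Theorem B

The recurrence amounts to subtracting the nearest power of two. This operation is familiar from signed binary expansions, whose minimal weight is the basic example of Theorem B (see [7, §2] and [3, Example 12]).

Put $M=2^{\ell_0+1}$, and let $n=2^\ell+r\ge M$ with $0\le r<2^\ell$. If $r\le2^{\ell-1}$, then $s(n)=c+s(r)$. Otherwise

$$s(n)=s\big(2^\ell+(2^\ell-r)\big)=c+s(2^\ell-r).$$

In both cases the last argument is the distance from $n$ to the nearest power of two.

Extend $s$ to $\mathbb Z$ by $s(-n)=s(n)$. Call an integer $n$ *large* if $n\notin[-M,M-1]$. For large $n$, let $\pi(n)$ be the element of $D=\{\pm1,\pm2,\pm4,\dots\}$ nearest to the points of the real open interval $(n,n+1)$. This is well defined because, outside $[-2,2]$, the midpoints between consecutive elements of $D$ are integers.

By continuity, $\pi(n)$ is also a nearest element of $D$ to $n$. So for large $n$,

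$$s(n)-s(n-\pi(n))=c,\qquad |n-\pi(n)|<|n|.$$

For $e\in\{0,1\}$, the integer $2n+e$ is again large. Since $(2n+e,2n+e+1)\subset2\cdot(n,n+1)$, scaling gives

$$\pi(2n+e)=2\pi(n).$$

Let $V$ be the module of all $f:\mathbb Z\to\mathbb Z$ for which $f(n)-f(n-\pi(n))$ is constant on the large integers. By induction on $|n|$, such an $f$ is determined by that constant and its values on $[-M,M-1]$. So $V$ embeds in $\mathbb Z^{2M+1}$ and is finitely generated.

If $f\in V$ and $f_e(n)=f(2n+e)$, then for large $n$,

$$f_e(n)-f_e(n-\pi(n))=f(2n+e)-f\big(2n+e-\pi(2n+e)\big).$$

The right-hand side is constant, so $f_e\in V$. Hence every member of $V$, restricted to $n\ge0$, is regular. In particular, $s$ is regular. ∎

## 6. Proof of Theorem C

We express the set of $\ell$-abelian classes as a finite union of sets of the following kind. Call a family of sets $S(n)\subset\mathbb Z$ *basic* if

$$S(n)=\{k:\ \min I(n)+x(n)\le k\le\max I(n)+y(n),\ \ k\bmod2\in R(n)\},$$

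where $x,y$ are automatic integer sequences and $R$ is an automatic sequence of subsets of $\mathbb Z/2\mathbb Z$.

Basic families are closed under the following operations:

* intersection, translation by a constant, and choosing between two families according to the parity of $n$;
* $S(n)\mapsto S(n+1)$, because the endpoints of $I$ have bounded regular increments;
* $S\mapsto S^*$, where $S^*(2n)=n-S(n)$ and $S^*(2n+1)=\varnothing$, because $I(2n)=n-I(n)$ by (5).

**Lemma 3.** *If $S$ is basic, then $|S(n)|$ is regular and the indicator of $S(n)\ne\varnothing$ is automatic.*

*Proof.* Let $\Delta=b-a=|I|-1$. By (7),

$$\Delta(2n)=\Delta(n),\qquad \Delta(2n+1)=\Delta(n)+\big(b(n+1)-b(n)\big).$$

The last term is regular with values in $\{0,1\}$. It is therefore computed by a finite automaton reading $n$ from its most significant digit. Attaching a counter capped at $K$ shows that $\min(\Delta,K)$ is automatic for each fixed $K$.

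Take $K>\max(x-y)$. The interval defining $S(n)$ is nonempty exactly when $\Delta(n)\ge x(n)-y(n)$, which is thus an automatic condition. When it holds, the formulas in the proof of Lemma 1 give regular expressions for the numbers of even and odd elements of the interval. Multiplying by automatic indicators and adding shows that $|S|$ is regular.

Finally, whether $S(n)$ is empty is determined by the automatic data $\min(\Delta,K)$, $(\min I)\bmod2$, $x$, $y$ and $R$. ∎

Define the *state* of position $i$ to be $\tau(i)=(i\bmod2,\ t_i,\ p_i)$. It determines $t_i$, $t_{i+1}$, $\varepsilon_i$ and $\delta_i$.

**Lemma 4.** *For any states $\theta,\theta'$, the family*

$$S_{\theta\theta'}(n)=\{h_n(i):\tau(i)=\theta,\ \tau(i+n)=\theta'\}$$

*is basic.*

*Proof.* The endpoints of $J$ differ from those of $I$ by bounded regular sequences, so $J$ is basic. By Lemma 2, each $W_{\alpha\beta}$ is basic.

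Define $W^e_{\alpha\beta}$ in the same way as $W_{\alpha\beta}$, with the extra condition $i\equiv e\pmod2$. These families are basic too:

* For odd $n$, the proof of Lemma 2 shows that $W^1_{01}=W^0_{10}=\varnothing$, and that $W^e_{\alpha\beta}=W_{\alpha\beta}$ in all other cases.
* For even $n$, we have $W^0_{00}=I$, the other $W^0_{\alpha\beta}$ are empty, and $W^1_{\alpha\beta}=(W_{1-\alpha,1-\beta})^*$ by (5).

Now let $\theta=(e,\gamma,\alpha)$ and $\theta'=(e',\gamma',\beta)$. The set $S_{\theta\theta'}(n)$ is empty unless $e'\equiv e+n\pmod2$. In that case, (∗) and the congruence $t_{i+n}\equiv t_i+n-h_n(i)\pmod 2$ give

$$S_{\theta\theta'}(n)=\{k\in W^e_{\alpha\beta}(n):k\equiv n+\gamma+\gamma'\pmod2\}.\qquad∎$$

*Proof of Theorem C.* Choose $Q=2^q\ge\ell+d$. For $j=Qz+\rho$ with $0\le\rho<Q$, the word $w_j\cdots w_{j+\ell-1}$ can be read off from $\sigma^q(t_zt_{z+1})$. So it depends only on $\rho$, $t_z$ and $t_{z+1}$.

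Let $\Phi(u)=(|u|_v)_{1\le|v|\le\ell}$. Let $F(j)$ be the $0$–$1$ vector indicating which of these words $v$ occur in $\mathbf w$ at position $j$. For $u=w_i\cdots w_{i+n+\ell-1}$ we have

$$\Phi(u)=\sum_{j=i}^{i+n-1}F(j)+\Phi(w_{i+n}\cdots w_{i+n+\ell-1}).\tag{9}$$

The sum of $F$ over the block $[Qz,Qz+Q-1]$ is a function of $(t_z,t_{z+1})$. It is therefore a linear combination of $1$, $\varepsilon_z$, $\varepsilon_{z+1}$ and $\varepsilon_z\varepsilon_{z+1}=2p_z-1$. By (8), it can be written as

$$A+p_zB+(\varepsilon_z-\varepsilon_{z+1})G+(\delta_z-\delta_{z+1})H$$

with fixed rational vectors $A,B,G,H$. The last two terms telescope when summed over $z$.

Fix $0\le r<Q$. Write $n=Qm+r$ and $i=Qz+\rho$, and put $\eta_\rho=\lfloor(\rho+r)/Q\rfloor\in\{0,1\}$. Then position $i+n$ lies in block $z+m+\eta_\rho$. Evaluate (9) by summing over whole blocks and correcting at the two ends. This gives

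$$\Phi(u)=mA+h_{m+\eta_\rho}(z)\,B+C\big(\rho,\tau(z),\tau(z+m+\eta_\rho)\big),$$

where the vector $C$ depends only on the three arguments shown. Consequently,

$$\mathcal P^{(\ell)}_{\mathbf w}(Qm+r+\ell)=\Big|\bigcup_{\rho,\theta,\theta'}\big(C(\rho,\theta,\theta')+S_{\theta\theta'}(m+\eta_\rho)\,B\big)\Big|.$$

By Lemma 4, this is the size of a finite union of sets $C_\nu+S_\nu(m)B$, with each $C_\nu$ constant and each $S_\nu$ basic.

If $B=0$, the size depends only on which $S_\nu(m)$ are nonempty. It is then automatic by Lemma 3.

If $B\ne0$, apply inclusion–exclusion. An intersection of some of these sets is empty unless their vectors $C_\nu$ all have the form $C'+c_\nu B$, with a common $C'$ and integers $c_\nu$. In that case it is in bijection with $\bigcap_\nu(c_\nu+S_\nu(m))$. This family is basic, so its size is regular by Lemma 3.

Thus $m\mapsto\mathcal P^{(\ell)}_{\mathbf w}(Qm+r+\ell)$ is regular for each $r$. Since $Q$ is a power of two, $\mathcal P^{(\ell)}_{\mathbf w}(n+\ell)$ is regular, and hence so is $\mathcal P^{(\ell)}_{\mathbf w}(n)$. ∎
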